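\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Alg}[Thm]{Algorithm}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Step}[1]{\textbf{(#1)}}
\newcommand{\Rlin}{R_k^{\mathrm{lin}}}
\newcommand{\Shot}{S_{\mathrm{hot}}}
\newcommand{\eps}{\varepsilon}

\title{Optimal zero-free discs for uniform hypergraphs\\ and exploration schemes for multi-body hardcore gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the analogue of Shearer's zero-free disc for the independence polynomials of $k$-uniform hypergraphs of large maximum degree $\Delta$. For $k\ge3$, its radius was known only up to a factor of order $\log\Delta$. We determine it exactly for even $k$ and up to $o(1/\Delta)$ for odd $k$. It is asymptotic to $(k-2)\log\Delta/\Delta$. For linear hypergraphs the radius is asymptotic to $(k-1)\log\Delta/\Delta$. The proofs share two features with Temmel's explorative partition schemes: the local structure dictates the order of the expansion, and the weights live on an enlarged label space.
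\end{abstract}

\noindent Keywords: independence polynomial, hypergraph, zero-free disc, exploration scheme, multi-body hardcore gas

\tableofcontents

\section{Introduction}

The independence polynomial of a hypergraph is the partition function of a hardcore gas with multi-body exclusion. Its zero of smallest modulus determines the radius of convergence of the cluster expansion. Zero-free discs are also the input of the interpolation method for approximate counting~\cite{Barvinok}.

For graphs of maximum degree $\Delta$, the best radius is $(\Delta-1)^{\Delta-1}/\Delta^\Delta\sim1/(e\Delta)$, by work of Shearer~\cite{Shearer} and Scott \& Sokal~\cite{ScottSokal}. Galvin, McKinley, Perkins, Sarantis \& Tetali~\cite{GMPST} proved nearly the same bound for hypergraphs. Bencs \& Buys~\cite{BencsBuys} obtained Shearer's radius itself. Neumann~\cite{Neumann} extended such criteria to general multi-body interactions, also by means of partition schemes.

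Shearer's radius is optimal for hypergraphs because graphs are hypergraphs. If edges of size two are excluded, then the known examples~\cite{GMPST} only give zeros of modulus $O(\log\Delta/\Delta)$. Galvin et al.\ conjectured a much larger radius, of order $\Delta^{-1/(k-1)}$, for linear $k$-uniform hypergraphs. Zhang~\cite{Zhang} refuted this, again with zeros of modulus $O(\log\Delta/\Delta)$. Thus, both classes were left with a logarithmic gap.

This paper closes both gaps. The logarithm is present in both cases, with different leading constants. For even $k$ and large $\Delta$, we obtain the exact radius.

The method shares the idea of exploration with Temmel's work on abstract polymer systems~\cite{Temmel}, which builds on Penrose~\cite{Penrose} and Fern\'andez \& Procacci~\cite{FP}. Temmel explores a cluster in an order adapted to its local structure and records the resulting constraints in enlarged labels. Our labels are the numbers of vertices which partially occupied edges still lack. Our explorations treat a vertex separately as soon as too many such edges meet in it.

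The rest of this section fixes notation and identities. Section~\ref{sec_discs} states and discusses the results. Section~\ref{sec_weights} constructs the weights and section~\ref{sec_schemes} the two exploration schemes. Section~\ref{sec_proof} derives the zero-free discs from them and exhibits matching zeros.

\subsection{Setup and notation}

A \emph{family} $\F$ is a finite multiset of subsets of a finite vertex set $V$. The sum $\F+\F'$ adds multiplicities. The \emph{degree} of a vertex is the number of members containing it. The \emph{codegree} of two distinct vertices is the number of members containing both. A \emph{hypergraph} $H$ is a family of distinct non-empty sets, its \emph{edges}. It is \emph{$k$-uniform} if all edges have size $k$, and \emph{linear} if all codegrees are at most $1$. Its \emph{independence polynomial} at fugacities $\vec\lambda\in\mathbb{C}^V$ is
\[
 Z_H(\vec\lambda):=\sum_{I\subseteq V\text{ containing no edge of }H}\ \prod_{v\in I}\lambda_v\,.
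\]
We write $Z_H(\lambda)$ if all fugacities equal $\lambda$.

Throughout, $k\ge3$ is fixed, logarithms are natural, and
\[
 m:=k-1\,,\qquad d:=\Delta-1\,,\qquad \ell:=\log d\,.
\]
Asymptotic notation refers to $\Delta\to\infty$ and is uniform in the hypergraph and in the fugacities under consideration. In all proofs, $\Delta$ is sufficiently large in terms of $k$ and, where present, $\eps$.

\subsection{Key quantities and identities}

Let $\vec p\in\mathbb{C}^V$. Let $\langle\cdot\rangle$ be the sum over $X\in\{0,1\}^V$ with product weights, $p_v$ for $X_v=1$ and $1-p_v$ for $X_v=0$. Write $X_U:=\prod_{v\in U}X_v$ and $p_U:=\prod_{v\in U}p_v$. The \emph{normalised partition function} of a family is
\[
 Q(\F):=\Bigl\langle\prod_{f\in\F}(1-X_f)\Bigr\rangle\,.
\]
It equals $1$ if $\F$ has no members, and $0$ if $\emptyset\in\F$. For $p_v=\lambda_v/(1+\lambda_v)$, we have
\begin{equation}\label{eq_normalise}
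 Z_H(\vec\lambda)=Q(H)\prod_{v\in V}(1+\lambda_v)\,,
 \qquad\text{and}\qquad
 |\lambda_v|\le\rho<1\ \Rightarrow\ |p_v|\le\frac{\rho}{1-\rho}\,.
\end{equation}

For $U\subseteq V$, the family $\F-U$ consists of the members disjoint from $U$, and $\F/U$ consists of the sets $f\setminus U$ with $f\in\F$. A non-empty set $U$ is a \emph{block} of $\F$ if every member meeting $U$ contains $U$. Every singleton is a block, and we omit its braces. The following identities are immediate from the definition of $Q$:
\begin{subequations}
\begin{align}
 \label{eq_edge} Q(\F+\{U\})&=Q(\F)-p_U\,Q(\F/U)\,,\\
 \label{eq_block} Q(\F)&=(1-p_U)\,Q(\F-U)+p_U\,Q(\F/U) &&\text{if $U$ is a block of $\F$,}\\
 \label{eq_redundant} Q(\F+\{U\})&=Q(\F) &&\text{if $U$ contains a member of $\F$.}
\end{align}
\end{subequations}

\section{Zero-free discs}\label{sec_discs}

Let $R_k(\Delta)$ be the infimum of the moduli of the zeros of $Z_H(\lambda)$, over all $k$-uniform hypergraphs $H$ with degrees at most $\Delta$. Let $\Rlin(\Delta)$ be the same infimum over the linear ones.

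\subsection{The gap between the known bounds}

The results of Bencs \& Buys~\cite{BencsBuys} and Zhang~\cite{Zhang} give
\begin{equation}\label{eq_gap}
 \frac{(\Delta-1)^{\Delta-1}}{\Delta^\Delta}\le R_k(\Delta)\le\Rlin(\Delta)=O\Bigl(\frac{\log\Delta}{\Delta}\Bigr)\,.
\end{equation}
We know of no earlier lower bound of larger order than $1/\Delta$. Larger discs are known for linear hypertrees~\cite{GMPST,BencsBuys}. The regions of Liu, Wang, Yin \& Yu~\cite{LWYY} extend further along the positive real axis, but are thin. Two questions remain.

\begin{Que}\label{que_uniform}
Does the absence of small edges enlarge Shearer's disc by an unbounded factor? What replaces Shearer's radius?
\end{Que}

\begin{Que}\label{que_linear}
What is the radius for linear hypergraphs? Does linearity help at all?
\end{Que}

\subsection{The new bounds}

For $a>0$, define $b$, $\rho$ and $\sigma$ by
\begin{subequations}\label{eq_critical}
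\begin{equation}\label{eq_fixpoint}
 d^2ab=1\,,\qquad \rho\,(1+a)(1+b)^d=a\,,\qquad \sigma\,(1+b)(1+a)^d=b\,.
\end{equation}
As $a$ runs from $0$ to $\infty$, $\rho$ increases from $0$ to $1$ and $\sigma$ decreases from $1$ to $0$. Hence, exactly one value of $a$ satisfies
\begin{equation}\label{eq_balance}
 \frac{\sigma}{1-\sigma}=y^{m}\,,\qquad\text{where }y:=\frac{\rho}{1-\rho}\,.
\end{equation}
\end{subequations}
From now on, $a,b,\rho,\sigma,y$ denote this solution, and $\rho_k(\Delta):=\rho$. For $k=2$, the same definition yields $a=b=1/d$ and Shearer's radius. The next two theorems answer question~\ref{que_uniform}.

\begin{Thm}\label{thm_main}
For every $k\ge3$ there is $\Delta_0(k)$ with the following property. Let $\Delta\ge\Delta_0(k)$ and let $H$ be a hypergraph with degrees at most $\Delta$ and edges of size at least $k$. If $|p_v|\le y$ for all $v$, then $Q(H)\ne0$. In particular, $Z_H(\vec\lambda)\ne0$ if $|\lambda_v|\le\rho_k(\Delta)$ for all $v$.
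\end{Thm}

\begin{Thm}\label{thm_sharp}
Let $k\ge3$ and $\Delta\ge\Delta_0(k)$. The number $y$ in theorem~\ref{thm_main} cannot be increased, even for $k$-uniform hypergraphs. Moreover,
\[
 R_k(\Delta)=\rho_k(\Delta)\quad\text{for even }k\,,\qquad
 R_k(\Delta)=\rho_k(\Delta)+o(1/\Delta)\quad\text{for odd }k\,.
\]
In both cases,
\begin{equation}\label{eq_expansion}
 \Delta\,R_k(\Delta)=(k-2)\log\Delta-k\log\log\Delta-k\log(k-2)-1+o(1)\,.
\end{equation}
\end{Thm}

The answer to question~\ref{que_linear} is that linearity gains the factor $(k-1)/(k-2)$.

\begin{Thm}\label{thm_linear}
Let $k\ge3$, $0<\eps<1$ and $\Delta\ge\Delta_0(k,\eps)$.
\begin{enumerate}
 \item[(a)] If $H$ is $k$-uniform with degrees at most $\Delta$ and codegrees at most $\Delta/\log^2\Delta$, then $Z_H(\vec\lambda)\neq0$ whenever $|\lambda_v|\le(k-1-\eps)\log\Delta/\Delta$ for all $v$.
 \item[(b)] There is a linear $k$-uniform hypergraph $H$ with degrees at most $\Delta$ such that $Z_H(\lambda)$ has a real zero of modulus at most $(k-1+\eps)\log\Delta/\Delta$.
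\end{enumerate}
Hence, $\Rlin(\Delta)=(k-1+o(1))\log\Delta/\Delta$.
\end{Thm}

\subsection{Informal explanation and discussion}

This section only motivates the proofs. Think of $p_v=-y$, with $dy$ of order $\log\Delta$. Suppose that a block of $m$ vertices lies in $d$ edges. Occupying it costs $y^m$ and forces $d$ further vertices to be vacant. Each of these contributes $1+y$, so the block has weight about $y^me^{dy}$. A single vertex may point to $d$ such blocks, each pointing to $d$ single vertices, and so on. This alternation becomes critical when $d^2y^{m+1}e^{dy}$ is of order one, which explains the constant $k-2$.

The last two equations in~\eqref{eq_fixpoint} describe this alternating tree. They are the equality case of Temmel's reduced condition~\cite{Temmel} for two types of polymers. A similar blow-up of one side of a bipartite graph occurs in the work of Balogh, Bollob\'as \& Narayanan~\cite{BBN} on counting independent sets.

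The difficulty is to show that no other hypergraph is worse. A vertex lying in many partially occupied edges may have weight polynomially larger than $y$. An edge-by-edge expansion pays this weight once for each edge through the vertex. Our exploration decides the state of such a vertex first and pays only once. Treating vertices of high degree first is also the principle of the container method~\cite{KW,BMS,ST}.

For the exact radius, we use two further features with analogues in~\cite{Temmel}. The edge through which we reach a vertex acts as its escape and reduces its degree from $\Delta$ to $d$. Also, identity~\eqref{eq_redundant} prevents a return to an excluded vertex through a second pending edge, much as in Temmel's returning scheme.

A linear hypergraph has no blocks of size $m$ lying in many edges. There, the obstruction is a large set in which every occupied vertex gains $e^{dy/m}$. Our second exploration detects such sets by looking two steps ahead.

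We do not compute $\Delta_0$. The exact value of $R_k(\Delta)$ for odd $k$ or small $\Delta$, and the lower order terms of $\Rlin(\Delta)$, remain open.

\section{The weight framework}\label{sec_weights}

This section estimates the solution of~\eqref{eq_critical} and extends it to weights for sets of every size.

\subsection{The critical fixpoint}

\begin{Lem}\label{lem_asymptotics}
Let $t:=da$, so that $db=1/t$. Then
\[
 t=(k-2)\ell-k\log\bigl((k-2)\ell\bigr)+o(1)\,,\qquad d\rho=t-1+o(1)\,,\qquad y\sim t/d\,.
\]
Moreover,
\begin{equation}\label{eq_exact}
 a=\frac{y(1+b)^d}{1-y\bigl((1+b)^d-1\bigr)}\,,\qquad
 b=\frac{y^m(1+a)^d}{1-y^m\bigl((1+a)^d-1\bigr)}\ge y^m(1+a)^d\,,
\end{equation}
with positive denominators.
\end{Lem}

\begin{proof}
First impose only~\eqref{eq_fixpoint}. Uniformly in $\ell/2\le t\le k\ell$, we have
\[
 \rho=\frac td\,e^{-1/t}\bigl(1+O(t/d)\bigr)\,,\qquad
 \sigma\sim\frac{e^{-t}}{dt}\,,\qquad
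 \frac{y^m(1-\sigma)}{\sigma}\sim\frac{t^ke^t}{d^{k-2}}\,.
\]
The last quotient tends to $0$ at $t=\ell/2$ and to $\infty$ at $t=k\ell$. Thus, the solution of~\eqref{eq_balance} lies in this range and satisfies $t+k\log t=(k-2)\ell+o(1)$. The asymptotic statements follow. Inserting $\rho=y/(1+y)$ and $\sigma=y^m/(1+y^m)$ into~\eqref{eq_fixpoint} gives~\eqref{eq_exact}.
\end{proof}

\subsection{Weights on the enlarged label space}

Let $\alpha:=\log(1+a)$, $\beta:=\log(1+b)$ and $\delta:=d^{-1}\log\frac1{2y}$. Define
\[
 \omega_r:=\begin{cases}\alpha-(r-1)\delta&\text{if }1\le r<m\,,\\ \beta&\text{if }r\ge m\,.\end{cases}
\]
The \emph{weight} of a family $\A$ of non-empty sets is
\[
 w(\A):=\prod_{U\in\A}e^{\omega_{|U|}}\,.
\]
Let $\delta_r:=\omega_{r-1}-\omega_r$ for $r\ge2$, and let $\gamma:=\ell/(2m^2d)$.

\begin{Lem}\label{lem_weights}
The weights have the following properties:
\begin{subequations}
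\begin{gather}
 \label{eq_increments}
 0\le\delta_r\le\delta\quad(r\ge2)\,,\qquad ye^{d\delta}=\tfrac12\,,\qquad ye^{d\delta_m}=O(t^{-2})\,,\\
 \label{eq_size}
 d\omega_r=(m-r)\ell+o(\ell)\quad(1\le r\le m)\,,\\
 \label{eq_superadditive}
 \frac{\omega_{k-j}}{j}\le\frac{\omega_{k-r}}{r}\le\frac\alpha m-\gamma\quad(1\le j\le r<m)\,,\qquad
 \frac{\omega_2}{m}\le\frac\alpha m-\gamma\,.
\end{gather}
\end{subequations}
\end{Lem}

\begin{proof}
Lemma~\ref{lem_asymptotics} gives $d\alpha\sim(m-1)\ell$, $d\delta\sim\ell$ and $d\beta\sim1/t$. This proves~\eqref{eq_size} and $\delta_r\ge0$. In particular, $d\omega_{k-j}/j=(1-1/j)\ell+o(\ell)$ for $1\le j\le m$, and $d\omega_2/m=(1-2/m)\ell+o(\ell)$. This implies~\eqref{eq_superadditive}. By~\eqref{eq_exact},
\[
 ye^{d\delta_m}=y\,(2y)^{m-2}e^{d\alpha-d\beta}\le2^{m-2}\,b/y=O(t^{-2})\,.
\]
Hence, $\delta_m\le\delta$. Every other $\delta_r$ equals $\delta$ or $0$.
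\end{proof}

\section{Exploration schemes}\label{sec_schemes}

An exploration scheme is a rule choosing which of~\eqref{eq_edge}, \eqref{eq_block} and~\eqref{eq_redundant} to apply next. We EXPAND a set with~\eqref{eq_edge}, QUERY a vertex with~\eqref{eq_block} and REMOVE a set with~\eqref{eq_redundant}. Unlike the schemes in~\cite{Temmel}, ours act directly on partition functions and not on the spanning subgraphs of a cluster.

\subsection{The block scheme}

A \emph{configuration} $(H,\A)$ consists of a hypergraph $H$ with edges of size at least $k$ and a family $\A$ of non-empty \emph{active sets}, such that $H+\A$ has degrees at most $\Delta$. Its \emph{size} is the sum of the cardinalities of the members of $H+\A$. We think of $H$ as the unexplored part and of $\A$ as the remainders of partially occupied edges.

The \emph{load} of a vertex is its degree in $\A$. Every vertex of an active set has degree at most $d$ in $H$. For a set $U$ of size $m$, let $c(U)$ be the number of edges of $H$ which contain $U$ and have size exactly $k$. Let $M:=t^3$.

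\begin{Alg}[Block exploration]\label{alg_block}
If $\A$ has a member, then carry out the first applicable step.
\begin{description}
 \item[\Step{redundant}] If one active set contains another, possibly equal, one, then REMOVE the former.
 \item[\Step{block}] If an active set of size $1$ or $m$ is a block of $H$ and meets no other active set, then EXPAND it.
 \item[\Step{crowded}] If a vertex has load at least $M$, then QUERY it.
 \item[\Step{size}] If an active set has size different from $m$, then EXPAND it.
 \item[\Step{overlap}] If two active sets meet, then EXPAND one of the two with minimal value of $c$.
 \item[\Step{rest}] EXPAND any active set.
\end{description}
\end{Alg}

\begin{Prop}\label{prop_blockProperties}
If one of the last four steps is carried out, then no active set is a singleton. The set $U$ expanded in \Step{overlap} has $c(U)\le d/2$. The set $U$ expanded in \Step{rest} has $c(U)\le d-1$.
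\end{Prop}

\begin{proof}
If \Step{redundant} does not apply, then an active singleton meets no other active set, and \Step{block} applies to it.

In \Step{overlap}, the two sets $U$ and $U'$ are distinct, have size $m$ and share a vertex. This vertex has degree at most $d-1$ in $H$. An edge of size $k$ containing both sets equals $U\cup U'$. Hence, $c(U)+c(U')\le d$.

In \Step{rest}, the set $U$ has size $m$ and meets no other active set. If $c(U)=d$, then no further edge of $H$ meets $U$, and \Step{block} applies.
\end{proof}

\subsection{The look-ahead scheme}\label{sec_lookahead}

Let $\eta:=1/\log^2\Delta$. Consider a $k$-uniform hypergraph $H+\{e_0\}$ with degrees at most $\Delta$ and codegrees at most $\eta\Delta$. Let $S\subseteq V$. A vertex $v$ is \emph{$S$-warm} if at least $\eta\Delta$ edges of $H$ through $v$ meet $S\setminus\{v\}$. It is \emph{$S$-hot} if at least $\eta\Delta$ edges of $H$ through $v$ contain an $S$-warm vertex. Both properties persist as $S$ grows. By double counting, there are at most $k|S|/\eta$ warm and at most $k^2|S|/\eta^2$ hot vertices.

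\begin{Alg}[Look-ahead exploration]\label{alg_lookahead}
We build a binary tree of states $(S,N,F)$, with occupied vertices $S$, vacant vertices $N$ and remaining edges $F\subseteq H-N$. The root is $(e_0,\emptyset,H)$. At each state, carry out the first applicable step.
\begin{description}
 \item[\Step{stop}] If $S$ contains an edge of $F$, or meets no edge of $F$, then the state is a leaf.
 \item[\Step{vertex}] If there is an $S$-hot vertex $u\notin S\cup N$, then QUERY it. The children are $(S,N\cup\{u\},F-u)$ and $(S\cup\{u\},N,F)$, with factors $1-p_u$ and $p_u$.
 \item[\Step{edge}] Choose $f\in F$ meeting $S$ and EXPAND $U:=f\setminus S$. The children are $(S,N,F\setminus\{f\})$ and $(S\cup U,N,F\setminus\{f\})$, with factors $1$ and $-p_U$.
\end{description}
\end{Alg}

The tree is finite, as each branching decides a vertex or discards an edge. The \emph{coefficient} of a leaf is the product of the factors on the path leading to it. By~\eqref{eq_edge} and~\eqref{eq_block},
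\begin{equation}\label{eq_leaves}
 Q(H/e_0)=\sum_{\text{leaves }(S,N,F)}\text{coefficient}\times Q(F/S)\,.
\end{equation}
At a leaf, $Q(F/S)$ is either $0$ or $Q(F)$, and every edge of $H\setminus F$ meets $S\cup N$.

\begin{Prop}\label{prop_leaves}
Consider the path to a leaf $(S,N,F)$. Let $\Shot$ consist of the vertices added to $S$ by \Step{vertex}. Let $n_0$ count the steps \Step{vertex}, let $n_1$ count the steps \Step{edge} with $|U|=1$, and let $n_2$ count those with $|U|\ge2$. Then
\[
 n_0\le\frac{k^2|S|}{\eta^2}\,,\qquad
 n_1\le\frac{\Delta|\Shot|}{m}+(k+2)\eta\Delta|S|\,,\qquad
 n_2\le\Delta|S|\,.
\]
\end{Prop}

\begin{proof}
The queried vertices are distinct and $S$-hot. The chosen edges are distinct and meet $S$. This bounds $n_0$ and $n_2$.

An edge $f$ counted by $n_1$ has at least $m\ge2$ vertices in $S$. At most $\Delta|\Shot|/m$ edges have $m$ or more vertices in $\Shot$. In each remaining $f$, choose distinct vertices $v\in S\setminus\Shot$ and $u\in S$. Let $S_v$ be the occupied set just before $v$ was added, with $S_v:=\emptyset$ for $v\in e_0$. By the order of the steps, $v$ is not $S_v$-hot.

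If $u$ is $S_v$-warm, then charge $f$ to $v$. Each $v$ receives fewer than $\eta\Delta$ charges of this kind.

Otherwise, charge $f$ to $u$. Fix $u$. The sets $S_v$ belonging to the edges charged to $u$ in this way are nested. Let $S'$ be the largest, so that $u$ is not $S'$-warm. If $S_v\ne S'$, then $v\in S'\setminus\{u\}$. This accounts for fewer than $\eta\Delta$ edges. If $S_v=S'$, then $v$ is among the at most $k$ vertices added next to $S'$. By the codegree bound, this accounts for at most $k\eta\Delta$ edges.
\end{proof}

\section{Proof of the bounds}\label{sec_proof}

Sections~\ref{sec_proof_main} and~\ref{sec_proof_codegree} establish the zero-free discs by inductions on ratios of partition functions, in the manner of Dobrushin~\cite{Dobrushin}. The remaining sections construct zeros.

\subsection{The optimal disc}\label{sec_proof_main}

Theorem~\ref{thm_main} follows from~\eqref{eq_normalise} and the next proposition.

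\begin{Prop}\label{prop_induction}
Let $|p_v|\le y$ for all $v$. Every configuration $(H,\A)$ has $Q(H)\ne0$, and the ratio $\Phi(H,\A):=Q(H+\A)/Q(H)$ satisfies
\begin{equation}\label{eq_claim}
 |\Phi(H,\A)-1|\le w(\A)-1\,.
\end{equation}
In particular, $|\Phi(H,\A)|\le w(\A)$.
\end{Prop}

\begin{proof}
We use induction on the size. The case of size $0$ is trivial. For $U\subseteq V$, let the \emph{link} $L_U$ be the family of all $f\setminus U$ with $f\in H$ meeting $U$. Thus, $H/U=(H-U)+L_U$.

\medskip\noindent\emph{Deleting vertices.}
Let $u$ have positive degree in $H$. The configuration $(H-u,L_u)$ is smaller than $(H,\A)$, and all members of $L_u$ have size at least $m$. By~\eqref{eq_block} and induction,
\[
 \Bigl|\frac{Q(H)}{Q(H-u)}-1\Bigr|=|p_u|\,|\Phi(H-u,L_u)-1|\le y(e^{\Delta\beta}-1)\sim\frac1d\,.
\]
Hence, $Q(H)\neq0$, which is also clear if $H$ has no edges. The same argument applies to every subhypergraph of $H$. Deleting one vertex at a time, we see that $D_U:=Q(H-U)/Q(H)$ satisfies
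\begin{equation}\label{eq_deletion}
 |D_u-1|\le2/d\,,\qquad |D_U|\le e^{2|U|/d}\,.
\end{equation}

If $\A$ has no members, then we are done. Otherwise, we follow algorithm~\ref{alg_block}. Step \Step{redundant} preserves $\Phi$ and decreases both size and weight, so induction gives~\eqref{eq_claim}.

\medskip\noindent\emph{Step \Step{crowded}.}
Let $u$ be the queried vertex. Let $\A_u$ consist of the active sets through $u$, and let $\A':=\A-u$. By proposition~\ref{prop_blockProperties}, the members of $\A_u/u$ are non-empty. Identity~\eqref{eq_block} gives
\[
 \Phi(H,\A)=D_u(1-p_u)\,\Phi(H-u,\A')+D_u\,p_u\,\Phi(H-u,\A'+\A_u/u+L_u)\,.
\]
We have $|D_u(1-p_u)-1|\le2y$ and $|D_u|\,w(L_u)\le3/2$. By induction,
\[
 |\Phi(H,\A)-1|\le w(\A')\bigl(1+2y+\tfrac32\,y\,w(\A_u/u)\bigr)-1\,.
\]
For $2\le r<m$, let $n_r$ count the members of $\A_u$ of size $r$. Let $n_m$ count those of size at least $m$. After division by $w(\A_u)$, it suffices to show that
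\begin{equation}\label{eq_convex}
 (1+2y)\exp\Bigl(-\sum_{r=2}^mn_r\omega_r\Bigr)+\tfrac32\,y\exp\Bigl(\sum_{r=2}^mn_r\delta_r\Bigr)\le1\,.
\end{equation}
The left side is convex on the polytope of real vectors with $n_r\ge0$ and $M\le\sum_rn_r\le\Delta$. At an extreme point, one coordinate $n_r$ equals $M$ or $\Delta$ and the others vanish. We check these points with lemmas~\ref{lem_asymptotics} and~\ref{lem_weights}.
\begin{itemize}
 \item Let $n_r=M$. As $M\delta=o(1)$ and $\omega_r\ge\beta$, the left side is at most $1+4y-M\beta/2$. This is less than $1$, because $M\beta\sim t^2/d$ and $y\sim t/d$.
 \item Let $n_r=\Delta$ with $r<m$. The left side is $3/4+o(1)$.
 \item Let $n_m=\Delta$. The left side is $1-(1+o(1))/t+O(t^{-2})$.
\end{itemize}
This proves~\eqref{eq_convex}.

\medskip\noindent\emph{Expanding a set.}
Each remaining step expands an active set $U$. Let $r:=|U|$ and let $\A'$ now consist of the other active sets. As \Step{redundant} does not apply, the members of $\A'/U$ are non-empty. By~\eqref{eq_edge},
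\[
 \Phi(H,\A)=\Phi(H,\A')-\Theta\,,\qquad
 \Theta:=p_U\,D_U\,\frac{Q\bigl((H-U)+\A'/U+L_U\bigr)}{Q(H-U)}\,.
\]
By induction, \eqref{eq_claim} follows from
\begin{equation}\label{eq_local}
 |\Theta|\le w(\A')\,(e^{\omega_r}-1)\,.
\end{equation}
If $\emptyset\in L_U$, then $\Theta=0$. Otherwise, induction gives
\begin{equation}\label{eq_theta}
 |\Theta|\le y^r\,|D_U|\,w(\A'/U)\,w(L_U)\,.
\end{equation}

\medskip\noindent\emph{Step \Step{block}.}
Here $\A'/U=\A'$, and $L_U$ has at most $d$ members, each of size at least $k-r$. Thus, $w(L_U)\le\Pi$, where $\Pi:=(1+b)^d$ for $r=1$ and $\Pi:=(1+a)^d$ for $r=m$. By~\eqref{eq_block} and induction,
\[
 |D_U|^{-1}=\bigl|1+p_U\bigl(\Phi(H-U,L_U)-1\bigr)\bigr|\ge1-y^r(\Pi-1)\,.
\]
Now~\eqref{eq_theta} and~\eqref{eq_exact} give exactly~\eqref{eq_local}.

\medskip\noindent\emph{Step \Step{size}.}
From here on, all loads are less than $M$. Taking one vertex out of an active set multiplies its weight by at most $e^\delta$. Hence, \eqref{eq_deletion} and~\eqref{eq_theta} give
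\begin{equation}\label{eq_crude}
 |\Theta|\le w(\A')\,y^r\,e^{r(2/d+M\delta)}\,w(L_U)\,,\qquad\text{where }2/d+M\delta=o(1)\,.
\end{equation}
For an edge $f\in H$ meeting $U$, let $j_f:=|f\cap U|$. Then $\sum_fj_f\le rd$ and $|f\setminus U|\ge k-j_f$.

Let $2\le r<m$. By~\eqref{eq_superadditive}, $\log w(L_U)\le d\omega_{k-r}=d\alpha-(m-r)d\delta$. With~\eqref{eq_exact}, we get
\[
 y^r\,w(L_U)\le2^{m-r}y^me^{d\alpha}\le2^mb=o(1/d)\,.
\]
As $\omega_r\ge(1+o(1))\ell/d$, this proves~\eqref{eq_local}.

Let $r>m$. Then $\omega_{|f\setminus U|}\le j_f\alpha/m$, by~\eqref{eq_superadditive} for $j_f<m$ and by $\omega_{|f\setminus U|}\le\alpha$ otherwise. Hence, $y^rw(L_U)\le(y^me^{d\alpha})^{r/m}\le b^{r/m}$. Therefore,
\[
 |\Theta|/w(\A')\le(2b^{1/m})^r\le(2b^{1/m})^{m+1}\le b\,,
\]
which is~\eqref{eq_local}.

\medskip\noindent\emph{Steps \Step{overlap} and \Step{rest}.}
Now $r=m$. Each of the $c:=c(U)$ edges of size $k$ containing $U$ contributes $\alpha$ to $\log w(L_U)$. By~\eqref{eq_superadditive}, every other edge $f$ meeting $U$ contributes at most $j_f(\alpha/m-\gamma)$. Their $j_f$ sum to at most $m(d-c)$. With~\eqref{eq_exact}, we get
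\begin{equation}\label{eq_slack}
 y^m\,w(L_U)\le y^me^{d\alpha-m(d-c)\gamma}\le b\,e^{-m(d-c)\gamma}\,.
\end{equation}
We apply proposition~\ref{prop_blockProperties}. In \Step{overlap}, $m(d-c)\gamma\ge\ell/(4m)$, so~\eqref{eq_local} follows from~\eqref{eq_crude} and~\eqref{eq_slack}. In \Step{rest}, we have $\A'/U=\A'$ and $d-c\ge1$. Then~\eqref{eq_deletion}, \eqref{eq_theta} and~\eqref{eq_slack} give
\[
 |\Theta|\le w(\A')\,b\,e^{m(2/d-\gamma)}\le w(\A')\,b\,,
\]
because $d\gamma\to\infty$. This completes the induction.
\end{proof}

\subsection{The disc for small codegrees}\label{sec_proof_codegree}

We prove theorem~\ref{thm_linear}(a). By~\eqref{eq_normalise}, we may assume that
\[
 |p_v|\le x:=(m-\eps/2)\frac{\log\Delta}{\Delta}\quad\text{for all }v\,.
\]
Choose constants $\kappa>1$ and $\zeta>0$ with $\kappa(m-\eps/2)/m=1-2\zeta$, and let $\theta:=\Delta^{-\zeta}$. We show by induction on the number of edges that every hypergraph $H+\{e_0\}$ as in section~\ref{sec_lookahead} satisfies $Q(H)\neq0$ and
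\begin{equation}\label{eq_edgeRatio}
 \Bigl|\frac{Q(H+\{e_0\})}{Q(H)}-1\Bigr|\le x^2\,.
\end{equation}

The induction hypothesis, or the absence of edges, gives $Q(H)\ne0$. Run algorithm~\ref{alg_lookahead} and consider a leaf, with the notation of proposition~\ref{prop_leaves}. Its coefficient has modulus at most $x^{|S|-k}(1+x)^{n_0}$. We obtain $F$ from $H$ by deleting at most $\Delta(|S|+n_0)$ edges. Hence, the induction hypothesis gives
\[
 |Q(F/S)/Q(H)|\le\exp\bigl(2x^2\Delta(|S|+n_0)\bigr)\,.
\]

To sum over the leaves, we descend the tree at random. Choose the second child with odds $\theta:1$ in \Step{vertex} and with odds $(\kappa x)^{|U|}:1$ in \Step{edge}. We reach the given leaf with probability
\[
 \pi\ge\theta^{|\Shot|}\,(\kappa x)^{|S|-k-|\Shot|}\exp\bigl(-\theta n_0-\kappa xn_1-(\kappa x)^2n_2\bigr)\,.
\]
Therefore, the modulus of its term in~\eqref{eq_leaves} is at most $\pi\,|Q(H)|$ times
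\[
 \kappa^{k-|S|}\Bigl(\frac{\kappa x}{\theta}\Bigr)^{|\Shot|}
 \exp\bigl((x+\theta)n_0+\kappa xn_1+(\kappa x)^2n_2+2x^2\Delta(|S|+n_0)\bigr)\,.
\]
Both $(x+\theta+x^2\Delta)/\eta^2$ and $x\eta\Delta$ tend to $0$. By proposition~\ref{prop_leaves}, the last display is at most
\[
 \kappa^{k}\Bigl(\frac{1+o(1)}{\kappa}\Bigr)^{|S|}\Bigl(\frac{\kappa x\,e^{\kappa x\Delta/m}}{\theta}\Bigr)^{|\Shot|}\le\kappa^k\,,
\]
because $\kappa xe^{\kappa x\Delta/m}/\theta=O(\Delta^{-\zeta}\log\Delta)$. The probabilities $\pi$ sum to $1$, so $|Q(H/e_0)|\le\kappa^k|Q(H)|$. By~\eqref{eq_edge}, the left side of~\eqref{eq_edgeRatio} is at most $(\kappa x)^k\le x^2$.\qed

\subsection{Real zeros of the alternating trees}\label{sec_trees}

This section and the next prove theorem~\ref{thm_sharp}. Theorem~\ref{thm_main} gives $R_k(\Delta)\ge\rho$. By lemma~\ref{lem_asymptotics}, $\Delta\rho$ has the expansion in~\eqref{eq_expansion}. It remains to find zeros.

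We define $k$-uniform hypergraphs $T_n$, rooted at a single vertex, and $T_n'$, rooted at a set of $m$ vertices. Both $T_0$ and $T_0'$ consist of the root only. To build $T_{n+1}$, take a new root and $d$ disjoint copies of $T_n'$. For each copy, add the union of its root and the new root as an edge. Build $T_{n+1}'$ in the same way from $d$ copies of $T_n$. All degrees are at most $\Delta$.

Suppose that $p_U=q$ for every root $U$ of size $1$ in this construction, and $p_U=q'$ for every root of size $m$. Let $a_n:=-q\,Q(T_n/U)/Q(T_n)$, where $U$ is the root of $T_n$. Define $b_n$ in the same way from $T_n'$ and $q'$. Then $a_0=-q$ and $b_0=-q'$. As long as no partition function vanishes, \eqref{eq_edge} and~\eqref{eq_block} give
\begin{subequations}\label{eq_recursion}
\begin{gather}
 \label{eq_recursion_Q}
 Q(T_{n+1})=Q(T_n')^d\,\bigl(1-q+q(1+b_n)^d\bigr)\,,\\
 \label{eq_recursion_a}
 a_{n+1}=\frac{-q(1+b_n)^d}{1-q+q(1+b_n)^d}=-\frac{q}{1-q}\,(1+a_{n+1})(1+b_n)^d\,.
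\end{gather}
\end{subequations}
The same holds with $(T,a,q)$ and $(T',b,q')$ exchanged.

Let $\tilde y>y$. Choose $p_v=\pm\tilde y$ such that $q=-\tilde y$ and $q'=-\tilde y^m$. For even $k$, we take $p_v=-\tilde y$ throughout. Suppose that all $Q(T_n)$ and $Q(T_n')$ are positive. Then the denominators in~\eqref{eq_recursion_a} are positive. Hence, the sequences $(a_n)$ and $(b_n)$ are positive, increasing and bounded. Their limits $\tilde a,\tilde b$ satisfy
\[
 \rho\,(1+\tilde a)(1+\tilde b)^d<\tilde a\,,\qquad \sigma\,(1+\tilde b)(1+\tilde a)^d<\tilde b\,.
\]
Let $\tilde\alpha:=\log(1+\tilde a)$ and $\tilde\beta:=\log(1+\tilde b)$. The function $g(s):=\log(1-e^{-s})$ is concave, with $g'(\alpha)=1/a$ and $g'(\beta)=1/b$. Taking logarithms and comparing with~\eqref{eq_fixpoint}, we get
\[
 d(\tilde\beta-\beta)<g(\tilde\alpha)-g(\alpha)\le\frac{\tilde\alpha-\alpha}{a}\,,\qquad
 d(\tilde\alpha-\alpha)<g(\tilde\beta)-g(\beta)\le\frac{\tilde\beta-\beta}{b}\,.
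\]
Thus, $\tilde\alpha-\alpha>d^2ab\,(\tilde\alpha-\alpha)=\tilde\alpha-\alpha$, a contradiction.

So one of the partition functions is non-positive at $\vec p$. It equals $1$ at $\vec0$ and hence vanishes at $s\vec p$, for some $0<s\le1$. This shows that $y$ is optimal. For even $k$, it yields a zero of $Z(\lambda)$ with $-\tilde y/(1+\tilde y)\le\lambda<0$. Letting $\tilde y\downarrow y$ gives $R_k(\Delta)\le\rho$.

\subsection{Complex zeros for odd uniformity}

Let $k$ be odd. We use normal families, as Peters \& Regts~\cite{PetersRegts} do for graphs. Suppose that $R_k(\Delta)\ge\rho+\eps/d$, for some $\eps>0$ and infinitely many $\Delta$. We only consider these $\Delta$. In~\eqref{eq_recursion}, take $q=\lambda/(1+\lambda)$ and $q'=q^m$.

On the punctured disc $\Omega:=\{0<|\lambda|<\rho+\eps/d\}$, the functions $a_n$ and $b_n$ are holomorphic. By~\eqref{eq_recursion_a} and induction, they omit the values $-1$ and $0$. They converge for small $|\lambda|$, where the recursion is a contraction near the origin. By the theorems of Montel and Vitali, they converge on $\Omega$ to holomorphic functions satisfying
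\begin{equation}\label{eq_limit}
 a_\infty=-\lambda\,(1+a_\infty)(1+b_\infty)^d\,,\qquad
 b_\infty=-\frac{q'}{1-q'}\,(1+b_\infty)(1+a_\infty)^d\,.
\end{equation}
If $|\lambda|\le\rho$, then~\eqref{eq_exact}, \eqref{eq_recursion_a} and induction give $|a_n|\le a$ and $|b_n|\le b$.

Substitute $\lambda=-\rho-(i\pi+\tau)/d$ and $b_\infty=b\,\xi$. For bounded $\tau$, we have
\begin{equation}\label{eq_modulus}
 d|\lambda|=d\rho+\operatorname{Re}\tau+o(1)\,.
\end{equation}
For bounded $\tau$ and $\xi$, \eqref{eq_fixpoint} and lemma~\ref{lem_asymptotics} give
\[
 -\lambda(1+b\xi)^d=\frac{a}{1+a}\Bigl(1+\frac{i\pi+\tau+\xi-1}{t}+O(t^{-2})\Bigr)\,.
\]
Thus, the first equation in~\eqref{eq_limit} yields $da_\infty=t+i\pi+\tau+\xi-1+o(1)$. As $m$ is even, $q'/(1-q')\sim\sigma$. The factor $e^{i\pi}$ cancels the sign in the second equation, which becomes
\begin{equation}\label{eq_rescaled}
 \xi=e^{\tau+\xi-1}+o(1)\,,
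\end{equation}
uniformly for bounded $\tau$ and $\xi$.

If $|\xi|\le1$ and $\xi\ne1$, then $\operatorname{Re}(\xi-1)<0$, whence $|e^{\xi-1}-1|<|\xi-1|$. Therefore, there is $r_0>1$ such that $\xi=1$ is the only solution of $\xi=e^{\xi-1}$ with $|\xi|\le r_0$. Choose $0<\eps'<\eps$ such that $\xi\ne e^{\tau+\xi-1}$ whenever $|\xi|=r_0$ and $|\tau|\le\eps'$.

By~\eqref{eq_modulus}, the function $\xi(\tau)=b_\infty/b$ is holomorphic on $|\tau|<\eps'$ and satisfies $|\xi(-\eps'/2)|\le1$. By~\eqref{eq_rescaled}, it never has modulus $r_0$. So it is bounded by $r_0$. Along a subsequence of $\Delta$, it converges to a holomorphic solution of $\xi=e^{\tau+\xi-1}$, and this solution has $\xi(0)=1$. Differentiating at $\tau=0$ gives $\xi'(0)=1+\xi'(0)$. This contradiction completes the proof of theorem~\ref{thm_sharp}.\qed

\subsection{Zeros of linear hypergraphs}

We prove theorem~\ref{thm_linear}(b). Adding a private vertex to each edge of a linear hypergraph is Zhang's construction~\cite{Zhang}. We estimate it closely enough to obtain the constant $k-1$.

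Choose a prime $P\le\Delta$ with $P\sim\Delta$. On $\{1,\dots,m\}\times\mathbb{Z}_P$, take the edges $\{(j,u+jv):1\le j\le m\}$, for $u,v\in\mathbb{Z}_P$. This hypergraph is linear and $P$-regular. If $mP$ is even, then delete one vertex together with its edges. The result $B$ has an odd number $n\le m\Delta$ of vertices, each of degree $P-1$ or $P$. Adding a new vertex to each edge of $B$ gives a linear $k$-uniform hypergraph $H$ with degrees at most $\Delta$.

Let $p_v=-x$ for all $v$, where $x:=(m+\eps)\log\Delta/\Delta$. For a set $W$ of vertices of $B$, let $\partial(W)$ count the edges of $B$ meeting $W$. Sum out the new vertices and let $W$ be the set of vacant old ones. This gives
\[
 Q(H)=(-x)^n(1+x)^{|B|}\sum_W\Bigl(-\frac{1+x}{x}\Bigr)^{|W|}(1+x)^{-\partial(W)}\,.
\]
We have $(1+x)/x=\Delta^{1+o(1)}$ and $(1+x)^{P-1}=\Delta^{m+\eps+o(1)}$. We bound the total modulus of the terms of the sum with $|W|=j\ge1$.

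Let $j\le\Delta/\log\Delta$. Linearity gives $\partial(W)\ge j(P-1)-\binom j2=(1+o(1))jP$. There are at most $n^j$ sets $W$. They contribute at most $\Delta^{(2-m-\eps+o(1))j}$.

Let $j>\Delta/\log\Delta$. We have $\partial(W)\ge j(P-1)/m$. There are at most $(em\log\Delta)^j$ sets $W$. They contribute at most $\Delta^{(-\eps/m+o(1))j}$.

As $m\ge2$, the sum equals $1+o(1)$. As $n$ is odd, $Q(H)<0$. By~\eqref{eq_normalise}, $Z_H$ has a zero between $-x/(1+x)$ and $0$.\qed

\end{document}
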